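# A short proof that nearly optimal navigable graphs can be built in near-quadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhang showed that the sparsest $\alpha$-navigable graph on an $n$-point metric can be approximated within $O(\log n)$ in $O(n^2\log^2 n)$ time. We give a simpler algorithm and a short, self-contained proof. The algorithm does not guess the optimum degree, run greedy set cover, or validate its choices, and the only tail bound in the proof is Markov's inequality. In an addendum, the same two lemmas reduce the running time to $O(n^2\log n)$.

## 1. Introduction

Let $(P,d)$ be an $n$-point metric and let $\alpha\ge1$. For a *source* $s$, say that a point $p$ *covers* a *target* $t\ne s$ if
$$\alpha\, d(p,t)<d(s,t).$$
Every target covers itself, and $s$ covers nothing. A loopless directed graph on $P$ is *$\alpha$-navigable* if the out-neighbors of each source cover all its targets.

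Let $k_s$ be the least number of points that cover all targets of $s$. The sparsest $\alpha$-navigable graph has $\mathrm{OPT}_\alpha=\sum_s k_s$ edges.

### Previous results

Khanna, Padaki and Waingarten [KPW] and Conway et al. [C1] introduced this view of the problem as $n$ set cover instances. They showed that an $o(\log n)$ approximation is NP-hard. They gave $O(\log n)$ approximations in time $\widetilde O(n\,\mathrm{OPT}_\alpha)$ and $\widetilde O(\min\{n\,\mathrm{OPT}_\alpha,n^{2.5}\})$, respectively. For $\alpha=1$ and distinct distances, [C1] achieves $\widetilde O(n^2)$. Any $o(n)$ approximation needs $\Omega(n^2)$ distance queries [KPW]. Other algorithms compete only with the optimum for a larger $\alpha$ [KPW, C2, CZ2].

The best known result is Theorem 1.2 of Chen and Zhang [CZ], and theirs is the only proof of it that we know. We reprove it in full, including the bound for each source. Logarithms are base 2.

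**Theorem 1.** *There is a randomized algorithm that, given any $n$-point metric and any $\alpha\ge1$, always returns an $\alpha$-navigable graph. For every constant $c\ge1$, with probability at least $1-n^{-c}$, it runs in $O(n^2\log^2n)$ time and gives every source $s$ outdegree at most $2(c+6)k_s\log n$. The graph then has $O(\log n)\,\mathrm{OPT}_\alpha$ edges.*

### What is new

The proof in [CZ] has four components. Here a single potential argument (Lemma 1) replaces the first three, and the fourth is simplified.

| Task | In [CZ] | Here |
|---|---|---|
| Choosing neighbors | Greedy coverage on a sample, Hoeffding's inequality, and a union bound over all small neighborhoods | Random draws, analyzed by $(1+\pi)(1-\pi)\le1$ |
| Handling the unknown $k_s$ | Doubling estimates, with proposals validated or rejected | Not needed |
| Listing the points that cover a target | A first pivot set for each estimate | No pivots, since each point is listed only $O(\log n)$ times per source |
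| Listing the targets that a point covers | A second pivot set for each estimate, sampled in batches | One set of hubs, grown a point at a time (Lemma 2) |

Sections 2 and 3 contain the whole proof and rely on no cited result. Section 4 saves a further factor of $\log n$ in time and is not needed for Theorem 1. Chen and Zhang also sketch, separately from their theorem, how to improve the leading constant of the approximation. We do not pursue that.

### Credit for ideas

- The lists $L(p)$ below are the clusters of Thorup and Zwick [TZ], who shrink them by sampling among the points with large clusters. Using them to find covered targets, through inequality (1), is the key idea of [CZ].
- Our Move is a variant of the unit-cost LearnOrCover step of Gupta, Kehne and Levin [GKL]. That method has been analyzed by relative entropy [GKL] and by regret bounds [GMR].
- We analyze it instead with the product potential that Koufogiannakis and Young [KY], following Grigoriadis and Khachiyan [GK], use for fractional packing and covering. They also charge running time to weight increases.
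- Counting the doublings inside an optimal solution goes back to Clarkson [Cl].

### Model

The distance matrix is given. Comparing distances, testing coverage, doing arithmetic on $O(\log n)$-bit integers, and drawing a uniform integer from a range of polynomial size each take constant time. We assume $n\ge3$, since otherwise the complete graph is optimal.

## 2. The algorithm

All sources share a growing set $H\subseteq P$ of *hubs*. Each point $p$ has a *list*
$$L(p)=\{t\in P:\ d(p,t)<d(r,t)\text{ for all }r\in H\}.$$
When $H$ is empty, every list equals $P$. Lists only shrink as $H$ grows, and the list of a hub is empty.

Each source $s$ keeps a set $U_s$ of uncovered targets and a weight $w_s(p)$ for each $p\in P$. It has two operations.

- **Link$(s,p)$.** Add the edge $(s,p)$, ignoring loops and duplicates. Scan $L(p)$ and delete from $U_s$ every listed target that $p$ covers.
- **Move$(s)$.** Independently draw $t\in U_s$ uniformly and $p\in P$ with probability proportional to $w_s(p)$. Double $w_s(q)$ for every $q$ that covers $t$. Then call Link$(s,p)$.

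The algorithm starts from the graph with no edges.

```
H ← ∅;  for every s:  U_s ← P∖{s},  w_s ≡ 1
for h = 2^⌊log n⌋, ..., 4, 2, 1:                     (a phase)
    while some list has size ≥ h:                    (a round)
        draw r uniformly from {p : |L(p)| ≥ h}
        for every s with U_s ≠ ∅:  Move(s); Link(s, r)
        add r to H and update all lists
```

## 3. Proof of Theorem 1

### 3.1 The output is always navigable

Each round adds a new hub, so there are at most $n$ rounds.

We claim that $U_s$ is always the set of targets not covered by the out-neighbors of $s$. This holds initially, so we only need to check that Link misses no target. When Link$(s,p)$ is called, $s$ has taken part in every earlier round and has been linked to every hub. By induction, no hub covers a target in $U_s$. So if $p$ covers $t\in U_s$, then
$$d(p,t)<d(s,t)/\alpha\le d(r,t)\qquad\text{for all }r\in H.\tag{1}$$
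Hence $t\in L(p)$, and the scan finds it.

At the end all lists are empty. In particular $t\notin L(t)$ for every $t$, which means that every point is a hub. If some $t$ remained in some $U_s$, then $s$ would have been linked to the hub $t$, which covers $t$. So all the sets $U_s$ are empty and the graph is $\alpha$-navigable.

### 3.2 Two lemmas

Put $\ell=(c+6)\log n$ and $\delta=n^{-c-3}$. Both lemmas use the following case of Ville's inequality.

**Fact.** *Suppose a nonnegative random quantity starts at most $n^2$, and no step increases it in expectation, given the past. Then with probability at least $1-\delta$ it never exceeds $2^{\ell-1}$.*

*Proof.* Freeze the quantity the first time it exceeds $2^{\ell-1}$. Its expectation after any fixed number of steps is still at most $n^2$. By Markov's inequality, it has been frozen by then with probability at most $n^2/2^{\ell-1}\le\delta$. ∎

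**Lemma 1 (few moves).** *Let a source $s$ start with unit weights and any set $U$ of targets, and make moves while $U\ne\varnothing$. Suppose each move removes from $U$ exactly the targets covered by its point $p$. Further targets may be removed between moves. With probability at least $1-\delta$, no weight is doubled more than $\ell$ times and there are at most $k_s\ell$ moves.*

*Proof.* Let $W=\sum_q w_s(q)$, and consider the product $W|U|$. It starts at most $n^2$, and removals between moves only decrease it.

Condition on everything before a move, and let $\pi$ be the probability that the drawn point $p$ covers the drawn target $t$. Then $\pi$ is the expected fraction of $W$ that is doubled. It is also the expected fraction of $U$ that is removed. The new total $W'$ depends only on $t$, and the new set $U'$ depends only on $p$. By independence,
$$\mathbb E\big[W'|U'|\big]=(1+\pi)W\cdot(1-\pi)|U|\le W|U|.$$

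By the Fact, with probability at least $1-\delta$ we always have $W|U|\le2^{\ell-1}$. Before each move $|U|\ge1$, so $W\le2^{\ell-1}$ before the move and $W\le2^\ell$ after it. Thus no weight is doubled more than $\ell$ times.

Now fix $k_s$ points that cover all targets. Every move doubles the weight of at least one of them, so there are at most $k_s\ell$ moves. ∎

**Lemma 2 (few hubs).** *Fix $h\ge1$ and call $p$ heavy if $|L(p)|\ge h$. Starting from any $H$, repeatedly add a uniformly random heavy point to $H$ until no point is heavy. With probability at least $1-n\delta$, at most $n\ell/h$ points are added.*

*Proof.* When $r$ is chosen, give one token to each $t$ in its current list $L(r)$. Every step hands out at least $h$ tokens. By a union bound, it suffices to show that a fixed $t$ receives at most $\ell$ tokens with probability at least $1-\delta$.

Let $x$ be the number of tokens $t$ has so far, and let $A$ be the set of heavy points whose lists contain $t$. The set $A$ only shrinks, and $t$ gets a token exactly when $r\in A$. Given that $r\in A$, the point $r$ is uniform in $A$, and only points strictly closer to $t$ than $r$ can stay in $A$. Their expected number is at most $(|A|-1)/2$.

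So no step increases $2^x|A|$ in expectation, and it starts at most $n$. By the Fact, with probability at least $1-\delta$ it never exceeds $2^{\ell-1}$. Just before $t$ gets a token we have $|A|\ge1$, and hence $x\le\ell-1$. Thus $x\le\ell$ always. ∎

### 3.3 Size and running time

Apply Lemma 1 to every source, as Section 3.1 allows, and Lemma 2 to every phase. All their conclusions hold together except with probability $(n+n^2)\delta\le n^{-c}$. Assume that they hold.

**Size.** A source gains at most two edges for each of its moves, so its outdegree is at most $2k_s\ell$.

**Time spent on lists.** Store each $U_s$ as an array with a table of positions. Membership, deletion and uniform sampling then take $O(1)$ time.

In phase $h$ every list has size less than $2h$. In the first phase this is because $n<2h$, and later it is because phase $2h$ has ended. A round draws $r$, makes at most $2n$ calls to Link, and filters each list $L(p)$ by the test $d(p,t)<d(r,t)$. This takes $O(nh)$ time. The phase has at most $n\ell/h$ rounds, so it takes $O(n^2\ell)$ time. There are $O(\log n)$ phases.

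**Time spent on weights.** At the start, sort $P$ by distance from each point $t$, in $O(n^2\log n)$ time overall. For any source, the points that cover $t$ form a prefix of this order, so Move finds them in $O(1)$ time each.

Keep each $w_s$ at the leaves of a balanced binary tree that stores subtree sums. A doubling or a weighted draw then takes $O(\log n)$ time, since all sums have $O(\ell)$ bits. Each source makes at most $n$ draws and $n\ell$ doublings.

Both parts total $O(n^2\ell\log n)=O(n^2\log^2n)$. This proves Theorem 1. ∎

## 4. Addendum: saving a logarithm

The two lemmas also give a faster algorithm. Moves are cheap when there are many hubs, so each source tries smaller and smaller hub sets until it exhausts a time budget.

**Theorem 2.** *For every constant $c\ge1$ there is an algorithm that always returns an $\alpha$-navigable graph and, with probability at least $1-n^{-c}$, runs in $O(n^2\log n)$ time and gives every source $s$ outdegree at most $13(c+6)k_s\log n$.*

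*Proof.* Let $h$ range over the powers of two with $\log n\le h<2n$.

**Hub sets.** For each $h$ we build a separate hub set $H_h$, with its own lists. As in [CZ], start with a uniform sample, here of $\lceil n\ell/h\rceil=O(n)$ independent points. For a fixed $t$, the sample misses the $\min\{h,n\}$ points nearest to $t$ with probability at most $e^{-\ell}\le\delta$. If it does not miss them, $t$ lies on fewer than $h$ lists.

Then enlarge $H_h$ by the process of Lemma 2. Except with probability $2n\delta$,

- $|H_h|\le2n\ell/h+1\le3n\ell/h$;
- every list has size less than $h$;
- every target lies on fewer than $h$ lists.

To implement this, maintain $\mu_h(t)=\min_{r\in H_h}d(r,t)$ for all $t$. Adding a hub or computing one list then takes $O(n)$ time. After taking the sample, visit the points once in uniformly random order, and add each point that is heavy when visited. A visited point is never heavy afterwards, and the unvisited points are in uniformly random order. So each added point is uniform among the heavy points, as Lemma 2 requires. Building $H_h$ and its lists takes $O(n^2)$ time, which is $O(n^2\log n)$ over all $h$.

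**Trials.** *Trial $h$* for a source $s$ starts afresh with edges to $H_h\setminus\{s\}$, unit weights, and
$$U_s=\{t\ne s:\ d(s,t)\le\alpha\mu_h(t)\}.$$
This setup takes $O(n)$ time. The trial then calls Move$(s)$, using the lists of $H_h$, until $U_s$ is empty.

By (1), any point that covers $t\in U_s$ has $t$ on its list. So Link misses nothing, and a move doubles fewer than $h$ weights. Apply Lemma 1 to every trial. There are at most $n$ values of $h$, so the total failure probability, including the hub sets, is at most $3n^2\delta\le n^{-c}$. Assume there is no failure.

In place of the tree, keep the points in one array for each of the at most $\ell+1$ weight values. A doubling transfers a point to the next array in $O(1)$ amortized time. A draw picks an array with probability proportional to its total weight and then picks a uniform entry, in $O(\ell)=O(h)$ time. So a move takes $O(h)$ amortized time.

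**Budget.** Each source runs its trials in increasing order of $h$ and is charged $h$ for each move in trial $h$. As soon as its total charge exceeds $n\ell$, it discards the current trial and stops. It outputs the edges of its last completed trial, or all $n-1$ possible edges if there is none. The output always covers all targets, and the time per source is $O(n\log n)$.

**Size.** A completed trial $h$ has at most $3n\ell/h+k_s\ell$ edges. If all trials are completed, the last has $h\ge n$, and so at most $4k_s\ell$ edges.

Suppose instead that trial $h$ is discarded. Every trial has at most $k_s\ell$ moves, so
$$n\ell<k_s\ell\,(h+h/2+\cdots)\le2hk_s\ell,\qquad\text{and hence}\qquad n/h<2k_s.$$
If this was the first trial, then $h<2\log n$ and the outdegree is $n-1<4k_s\log n$. Otherwise the output comes from trial $h/2$ and has at most $6n\ell/h+k_s\ell<13k_s\ell$ edges. ∎
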